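\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\LL{{\mathbb L}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\GM{{\mathbb G}_m}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\bg{{\mathbf g}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}

\begin{document}
\title[Composition and the discriminant]{The discriminant does not control the motivic Milnor fiber of a composition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $f$ be a polynomial in two variables and let $\bg=(g_1,g_2)$ be a map to the plane. N\'emethi computed the monodromy zeta function of $f\circ\bg$, first when $g_1$ and $g_2$ have separate variables \cite{nemethi1}, then when $\bg$ is a locally trivial fibration outside a curve, its discriminant \cite{nemethi3}. N\'emethi and Steenbrink \cite{ns} obtained the corresponding result for the Hodge spectrum. For the motivic Milnor fiber, Guibert, Loeser and Merle settled the case of separate variables in \cite[Theorem 4.2]{ctv}. Their formula is built from the tree of $f$ and from a single virtual variety $A_{v_0}$, which does not depend on $f$. When variables are shared, there are formulas for $g_2+g_1^p$ with $p$ large \cite{ivc}, and for a wider but still special class of polynomials $f$, due to Fichou and Yin \cite{fy}.

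The introduction of \cite{ctv} asks for a motivic version of the theorem of N\'emethi and Steenbrink. As a first step it proposes to extend \cite[Theorem 4.2]{ctv} to maps whose discriminant lies in the coordinate axes. We show that, with the discriminant taken in its topological sense, this extension is false.

\bigskip

For $f=y-cx^p$ the formula of \cite{ctv} takes the form
\begin{equation}\label{star}\tag{$\ast$}
\cS_{g_2-cg_1^p}=B-\Psi_{y-cx^p}(A),
\end{equation}
where $\Psi$ is the convolution operator of \cite{glm} and the classes $A$ and $B$ do not depend on $c$ or $p$. We give two examples in which (\ref{star}) fails for every choice of $A$ and $B$.

The first one, Theorem \ref{main}, is a flat polynomial map $\bg:\CC^N\to\CC^2$. Its critical values lie on one axis, and at the origin it has a locally trivial Milnor fibration outside the axes, in the sense of Definition \ref{milnor}. It comes from a degeneration of Dolgachev surfaces which is singular along an elliptic curve and has no vanishing homology. The $h$-cobordism theorem hides this curve from the topology of $\bg$, but the motivic Milnor fiber still detects it.

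For a proper map no choice of neighborhoods is involved, and the discriminant is simply the set of critical values. The second example, Theorem \ref{proper}, is a proper map from a smooth algebraic space of dimension four which is smooth outside one axis. Here even the nearby fiber of $g_2-cg_1$ depends on the nonzero constant $c$.

These examples do not settle the question under Thom's condition, in particular for isolated complete intersection singularities, nor for projective morphisms.

\section{Preliminaries and set up}

\subsection{}We work over $\CC$. Let $\cM$ be the Grothendieck ring of varieties localized at $\LL$, and $\cM^{\hat\mu}$ its analogue for varieties with an action of $\hat\mu=\varprojlim\mu_n$. Taking the fiber at $1$ identifies the ring $\cM^{\GM}_{\GM}$ of \cite{ctv} with $\cM^{\hat\mu}$, cf.\ \cite[\S 2]{ivc}.

Let $h$ be a function on a smooth variety $X$ and $S$ a closed subvariety of $h^{-1}(0)$. We denote by $\cS_{h,S}\in\cM^{\hat\mu}$ the class obtained by restricting the motivic Milnor fiber $\cS_h$ to $S$ and pushing it forward to a point. We denote by $\cX_{m,1}(h,S)$ the variety of $m$-jets $\varphi(\tau)$ with origin in $S$ such that $h(\varphi)=\tau^m$ modulo $\tau^{m+1}$.

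\subsection{}\label{fix}We write $\equiv$ for congruence modulo $\LL-1$ in $\cM$. Two rules will be used repeatedly. If the nonempty fibers of a morphism are affine spaces over the residue fields, the source is congruent to the image. A variety with a $\GM$-action is congruent to its fixed locus.

Let $\hat\mu(m)$ be the kernel of $\hat\mu\to\mu_m$. The fixed locus of a finite group of affine transformations is an affine space, so $Z\mapsto Z^{\hat\mu(m)}$ defines a ring morphism $\Fix_m:\cM^{\hat\mu}\to\cM/(\LL-1)$. This is a form of the motivic Serre invariant of Loeser and Sebag \cite{ls}. One has
\begin{equation}\label{dl}
\Fix_m(\cS_{h,S})\equiv[\cX_{m,1}(h,S)].
\end{equation}
Indeed, take a log resolution of $h$, with components $E_i$ of multiplicities $N_i$. By the formulas of Denef and Loeser \cite{lef}, both sides are congruent to $\sum_{N_i\mid m}[\widetilde E_i^\circ]$, where $\widetilde E_i^\circ$ is the usual $\mu_{N_i}$-torsor over the part of $E_i^\circ$ lying above $S$.

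\subsection{}\label{chi}Fix an elliptic curve $E$ without complex multiplication. For a polarizable Hodge structure $H$, the Mumford--Tate group of $H\oplus H^1(E)$ is reductive. It therefore has a unique almost simple normal subgroup mapping isomorphically onto $SL(H^1(E))$. This gives an action of $SL_2$ on $H$, which is functorial and compatible with tensor products. Composing the Hodge characteristic with the trace of $-1\in SL_2$, we get a ring morphism
\[
\chi_E:\cM/(\LL-1)\longrightarrow\ZZ .
\]
We have $\chi_E(E)=4$. The action is trivial on Hodge structures with commutative Mumford--Tate group. Hence $\chi_E$ equals the usual Euler characteristic $\chi$ on elliptic curves with complex multiplication and on open subsets of quotients of Fermat curves. We set $\Lambda_m=\chi_E\circ\Fix_m$.

For a germ, the set of critical values need not control the topology, as the map $(u,v)\mapsto(u,uv)$ shows. As in \cite{nemethi3}, one has to require a fibration. We use the following form of this requirement, where $\asymp$ means that each side is bounded by a constant multiple of the other.

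\begin{definition}\label{milnor}A germ $\bg:(\CC^N,0)\to(\CC^2,0)$ has a \emph{Milnor fibration outside the axes} if there are a neighborhood $U$ of $0$ and a smooth function $\rho\asymp|z|^2$ on $U^*=U\setminus\{g_1g_2=0\}$ such that
\begin{itemize}
\item[$\bullet$] $\bg$ is a submersion on $U^*$;
\item[$\bullet$] the critical values of $\rho$ on $U^*\cap\bg^{-1}(x,y)$ tend uniformly to $0$ as $(x,y)$ tends to $0$.
\end{itemize}
\end{definition}

In this situation Ehresmann's theorem shows that, for $0<\eta\ll\varepsilon\ll1$, the restriction of $\bg$ to $\{\rho\le\varepsilon\}$ is a smooth bundle of compact manifolds with boundary over $\{0<|x|,|y|<\eta\}$. The germ of this bundle does not depend on $\varepsilon$.

\section{The composition formula revisited}

\subsection{}Call a class over $\GM\times\AA^1$ \emph{monodromic} if it is a $\ZZ[\LL^{\pm1}]$-linear combination of classes of the two types
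\begin{align*}
Z\times^{\mu_n^2}\GM^2&\longrightarrow\GM\times\AA^1,&(z,u,v)&\longmapsto(u^n,v^n),\\
Z\times^{\mu_n}\GM&\longrightarrow\GM\times\AA^1,&(z,u)&\longmapsto(u^n,0),
\end{align*}
where $Z$ is smooth and quasi-projective, with an action of $\mu_n^2$, resp.\ $\mu_n$. By \cite[\S 2]{ivc}, these are the classes with a diagonally monomial action, to which the formula of \cite{ctv} is applied.

Let $Q=y-cx^p$, with $c\neq0$ and $p\ge1$. On a variety $A$ of one of the two types, let $\GM$ act with weights $1$ on $u$ and $p$ on $v$. Then $Q$ is smooth and homogeneous of weight $np$ on $A$, and the convolution of \cite{glm} is
\[
\Psi_Q(A)=[A\cap Q^{-1}(0)]-[A\cap Q^{-1}(1)],
\]
with the action of $\mu_{np}$. For $f=Q$, the tree in \cite[Theorem 4.2]{ctv} has a single augmented rupture vertex. That theorem then reduces to (\ref{star}), with $A=A_{v_0}$ and $B=\cS_{g_2}(X_0(g_1))$.

\begin{definition}We say that $\bg$ \emph{satisfies the composition formula along} $S\subset\bg^{-1}(0)$ if there exist a monodromic class $A$ and a class $B\in\cM^{\hat\mu}$ such that $\cS_{g_2-cg_1^p,S}=B-\Psi_{y-cx^p}(A)$ for all $c\neq0$ and $p\geq1$.
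\end{definition}

\begin{lem}\label{obs}Assume $\bg$ satisfies the composition formula along $S$. Then:
\begin{enumerate}
\item[(1)] $\cS_{g_2-cg_1^p,S}$ does not depend on $c\ne0$.
\item[(2)] There is an integer $n\geq 1$ such that the function $p\mapsto\Lambda_p(\cS_{g_2-g_1^p,S})$, defined for all $p\geq 1$, is affine on each residue class modulo $n$.
\end{enumerate}
\end{lem}

\begin{proof}For (1), multiply $u$ by an $np$-th root of $c$.

For (2), note that $\Lambda_p(B)$ is periodic in $p$, since the actions factor through a finite group. By linearity we may assume that $A$ is of one of the two types. The variety $A\cap Q^{-1}(0)$ has a $\GM$-action without fixed points which commutes with $\mu_{np}$, so $\Lambda_p$ vanishes on it.

For the first type, $A\cap Q^{-1}(1)=Z\times^{\mu_n^2}C$, where $C$ is the curve $v^n-u^{np}=1$ in $\GM^2$. The group $\hat\mu(p)$ acts through the subgroup $H_p=\{(\zeta,\zeta^p):\zeta\in\mu_n\}$ of $\mu_n^2$, with fixed locus $Z^{H_p}\times^{\mu_n^2}C$. Since $\mu_n^2$ acts freely on $C$, the virtual representation $H^*_c(C)$ is $\chi(C/\mu_n^2)=-p$ times the regular one, and $SL_2$ acts trivially on it. Hence $\Lambda_p(\Psi_Q(A))=p\,\chi_E(Z^{H_p})$, where $H_p$ depends only on $p$ modulo $n$. For the second type, the same computation gives $-p\,\chi_E(Z^{\mu_n})$.
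\end{proof}

\section{A degeneration of Dolgachev surfaces}

\subsection{}We need a singular degeneration without vanishing homology. The idea of arranging the vanishing cycles in an acyclic local system on an abelian variety is not new; see the work of Schreieder and Yang \cite{sy} and of Corr\^ea and Koll\'ar \cite{ck} on homology fiber bundles. Here the fibers must also be simply connected.

\begin{lem}\label{dolg}There are a smooth projective threefold $Y$ and a morphism $u:Y\to\PP^1$, with fibers $Y_t$, having the following properties for every small disc $\Delta$ containing $0$.
\begin{enumerate}
\item[(1)] The critical set of $u$ above $\Delta$ is a copy of $E$ contained in $Y_0$.
\item[(2)] For $t\in\Delta\setminus\{0\}$, the spaces $Y_t$ and $u^{-1}(\Delta)$ are simply connected, and $H_*(u^{-1}(\Delta),Y_t;\ZZ)=0$.
\end{enumerate}
\end{lem}

\begin{proof}For $t^2\neq1$, consider the curve
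\[
C_t:\quad v^2=(z_0^3-tz_1^3)(z_1^3-tz_0^3)
\]
in $\PP(1,1,3)$. It is smooth of genus two for $t\neq0$, while $C_0$ has two cusps. Let $\omega$ be a primitive cube root of unity. The maps
\[
r(z_0,z_1,v)=(\omega z_0,z_1,-v),\qquad s(z_0,z_1,v)=(z_1,z_0,v)
\]
generate a dihedral group $\Gamma$ of order $12$, whose reflections exchange the two cusps. Near the cusp $z_0=0$ the total space has coordinates $z=z_0/z_1$ and $v'$ in which $t=z^3-v'^2$ and $r(z,v')=(\omega z,-v')$.

Write $E$ as the quotient of an elliptic curve $\widetilde E$ by a point of order $6$. Let $r$ act on $\widetilde E$ as the translation by this point, and $s$ as $-1$. On $\widetilde E\times C_t$ the rotations act freely, and each reflection has finitely many fixed points, all of them smooth points. The quotient family is therefore locally trivial near these points, with $A_1$ singularities. We blow them up, and let $Y\to\PP^1$ be a smooth projective completion of the resulting family. Property (1) is clear.

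For $t\neq0$, the map $C_t\to C_t/\Gamma=\PP^1$ has four branch points. Their inertia groups are generated by $r^3$, by $r^2$, by $s$ and by $sr^3$. Thus $Y_t\to C_t/\Gamma$ is an elliptic surface with two fibers of type $I_0^*$ and two multiple fibers, of multiplicities $2$ and $3$. This is a Dolgachev surface, and it is simply connected \cite[Chapter II]{fm}. It follows that $\pi_1(u^{-1}(\Delta\setminus\{0\}))$ is generated by a small loop around a smooth point of $Y_0$. So $u^{-1}(\Delta)$ is simply connected.

Finally, $H^*(u^{-1}(\Delta),Y_t;\ZZ)$ is, up to a shift, the cohomology of $E$ with coefficients in the local system of vanishing cycles of the cusp. One element of $\pi_1(E)$ acts on this local system by $r$, which is the monodromy of the cusp or its inverse. Its characteristic polynomial is $T^2-T+1$, so $r-1$ is invertible over $\ZZ$. Since $\pi_1(E)$ is commutative, the cohomology vanishes.
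\end{proof}

\subsection{}\label{forms}Embed $Y$ in $\PP(V)$, where $V$ is a Hermitian space of dimension at least $6$. For $e\geq2$ large enough, there are forms $q_1(\cdot,t),\dots,q_l(\cdot,t)$ of degree $e$ on $V$, with coefficients in $\CC[t]$, which generate the ideal sheaf of the graph of $u$ in $\PP(V)\times\AA^1$.

Let $\Delta$ be a small disc centered at $0$. Let $\pi:T\to u^{-1}(\Delta)$ be a thin tubular neighborhood in $\PP(V)$, and $\nu$ the distance to $Y$. We set
\[
\delta_t=\nu^2+|u\circ\pi-t|^2 .
\]
For small $t$ and unit vectors $v$ with $[v]\in T$, we have
\begin{equation}\label{comp}
\sum_i|q_i(v,t)|^2\asymp\delta_t([v]),
\end{equation}
because both sides are comparable to the squared distance to the graph.

\begin{lem}\label{hcob}There are functions $\delta'_t$ on $T$, defined for small $t\ne0$ and smooth jointly in all variables, such that $\delta_t/16\le\delta'_t\le16\,\delta_t$ and $0$ is the only critical value of $\delta'_t$.
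\end{lem}

\begin{proof}At a critical point of $\delta_t$ we have $\nu=0$, and either $u=t$ or $du=0$. So the critical values are $0$ and $|t|^2$. The cobordisms
\[
W_t=\{|t|^2/4\le\delta_t\le4|t|^2\}
\]
thus form a smooth bundle over a punctured disc. We claim that they are simply connected $h$-cobordisms.

Remove from a boundary component the locus $\nu=0$, which has real codimension at least $4$. What remains is a bundle of simply connected spheres over the inverse image by $u$ of a disc. It is simply connected by Lemma \ref{dolg}. Next, $W_t$ is a deformation retract of the complement of $Y_t$ in the simply connected manifold $\{\delta_t\le4|t|^2\}$, so it is simply connected too. By excision, the homology of $W_t$ relative to its lower boundary is $H_*(u^{-1}(\Delta),Y_t)$, which vanishes. The claim follows by duality and Whitehead's theorem.

Since $\dim W_t\geq10$, the $h$-cobordism theorem \cite{milnor} gives a function $W_t\to[|t|^2/4,4|t|^2]$ without critical points which agrees with $\delta_t$ near the boundary. By Cerf's pseudo-isotopy theorem \cite{cerf}, the space of such functions is connected. The punctured disc is the product of a circle and a line, so we can choose these functions smoothly in $t$. We extend them by $\delta_t$ outside $W_t$.
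\end{proof}

\section{Composition with a polynomial map}

\subsection{}We now concentrate this degeneration at a point. The affine cone over $Y$ would produce a factor $\LL-1$, which $\Lambda_p$ does not see. We use instead matrices of rank one, as in Jouanolou's device, and we impose equations by means of auxiliary linear variables, as in the dimensional reduction of \cite{bbs}.

For $M\in\End(V)$, set
\[
P(M,t)=\bigl(\wedge^2M\otimes M^{\otimes(e-2)},\ q_1(M\,\cdot,t),\dots,q_l(M\,\cdot,t)\bigr),
\]
where $q_i(M\,\cdot,t)$ is viewed in $\mathrm{Sym}^eV^*$. Thus $P$ is homogeneous of degree $e$ in $M$ and takes its values in a Hermitian space $W$. It is equivariant for the right action of $GL(V)$, and the unitary group acts on $W$ by isometries. Locally away from $M=0$, the equation $P=0$ says that $M$ has rank one and that its image is a point of $Y_t$. This holds scheme-theoretically.

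Set $d=e+1$. On the affine space $\End(V)\times W^*\times\CC$, with coordinates $(M,\lambda,t)$, we define
\begin{equation}\label{defg}
g_1=t,\qquad g_2=(\tr M)^d+\langle\lambda,P(M,t)\rangle .
\end{equation}

\begin{theorem}\label{main}The polynomial map $\bg=(g_1,g_2)$ is flat, its critical values lie on the axis $y=0$, and it has a Milnor fibration outside the axes at the origin. It does not satisfy the composition formula at the origin.
\end{theorem}

\begin{proof}For each $t$, the function $g_2$ is a nonzero form of degree $d$ in $(M,\lambda)$. This gives flatness and, by Euler's identity, the statement on critical values. The Milnor fibration is provided by Lemma \ref{fib} below. By Lemma \ref{jets} and \ref{chi}, for every multiple $p$ of $d$ we have
\[
\Lambda_p(\cS_{g_2-g_1^p,0})=p+d(1-p)\chi_E(Y_0)+
\begin{cases}0&\text{if }p=d,\\4dp&\text{if }p>d.\end{cases}
\]
For no $n\geq1$ is this function affine on the three integers $d$, $d+dn$, $d+2dn$. We conclude by Lemma \ref{obs}.
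\end{proof}

With $\chi$ in place of $\chi_E$ the last term would vanish, in agreement with the topological theory.

\begin{lem}\label{jets}Let $p=rd$, with $r\geq1$. Let $C$ be the curve $b^d-t_1^p=1$, $b\neq0$, and $C^\circ$ its open subset $t_1\neq0$, so that $\chi(C)=d(1-p)$ and $\chi(C^\circ)=-dp$. Then
\[
\Fix_p(\cS_{g_2-g_1^p,0})\equiv p+[Y_0][C]-
\begin{cases}0&\text{if }r=1,\\ [E][C^\circ]&\text{if }r>1.\end{cases}
\]
\end{lem}

\begin{proof}We use (\ref{dl}). A point of $\cX_{p,1}(g_2-g_1^p,0)$ is a triple of $p$-jets $(M,\lambda,t)$ of positive order such that
\[
\langle\lambda,P(M,t)\rangle=\tau^p+t^p-(\tr M)^d .
\]
For given $(M,t)$ the solutions $\lambda$ form an affine space. It is nonempty exactly when the right hand side has order greater than $\min(p,\ord P)$. So it is enough to count the pairs $(M,t)$ satisfying this condition.

When $\ord P<p$, the condition reads $d\ord\tr M>\ord P$. It is invariant under scaling of $M$, and $M\neq0$, so these pairs contribute $0$.

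When $\ord P\geq p$, the condition says that $\tr M=b\tau^r+\cdots$ and $t=t_1\tau+\cdots$, with $b^d-t_1^p=1$. We distinguish three cases.

Assume $\ord M=k<r$. Stratify according to the first nonzero entry $m_{ij}$ of the coefficient of $\tau^k$ in $M$, and drop for a moment the equation $b^d-t_1^p=1$. Let $e_{ji}$ be the elementary matrix. Right multiplication by $\exp(c\tau^{r-k}e_{ji})$ preserves $\ord P$ and the coefficients of $M$ of order less than $r$, and it adds $c\,m_{ij}$ to $b$. Each stratum is therefore the product of the $b$-line and of its subset $b=0$, compatibly with the projection to $t$. On that subset, scaling of $M$ acts freely. After restoring the equation, the contribution is $0$.

Assume $\ord M\geq r$ and $b=0$. Scaling of $M$ reduces us to $M=0$ and $t_1^p=-1$. The contribution is $p$.

Assume finally $M=\tau^rM'$ and $b=\tr M'(0)\neq0$. As $p-er=r$, the condition $\ord P\geq p$ says that $M'$ has rank one modulo $\tau^r$, and that its image is an $(r-1)$-jet $\gamma$ on $Y$ with $u(\gamma)=t$ modulo $\tau^r$. For given $(\gamma,t,b)$ the matrices $M'$ form an affine space. For given $(\gamma(0),b,t_1)\in Y_0\times C$, the pairs $(\gamma,t)$ also form an affine space, if they exist. When $r=1$ they always exist. When $r>1$ they exist if and only if $t_1$ is in the image of $du$ at $\gamma(0)$. By Lemma \ref{dolg}, this excludes exactly $E\times C^\circ$.
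\end{proof}

\begin{lem}\label{fib}The map (\ref{defg}) has a Milnor fibration outside the axes.
\end{lem}

\begin{proof}We write $G=(\tr M)^d$ and $H=\langle\lambda,P\rangle$, and we denote by $a=G+H$ the value of $g_2$. When $a\neq0$ we have $M\neq0$, and we set $\theta=|P|/|M|^e$.

\emph{Construction of $\rho$.} Fix a small $\theta_0>0$. When $\theta\leq3\theta_0$, the largest singular value of $M$ is simple. The singular value decomposition then gives a smooth splitting $M=M_1+M_2$, with $M_1$ of rank one and $|M_2|=O(\theta|M|)$. Let $\varpi(M)\in\PP(V)$ be the image of $M_1$; it lies in $T$ if $\theta_0$ and $t$ are small. We have $|\wedge^2M|\asymp|M||M_2|$, and $q_i(M\,\cdot,t)$ differs from $q_i(M_1\,\cdot,t)$ by $O(|M|^{e-1}|M_2|)$. By (\ref{comp}) and Lemma \ref{hcob}, it follows that $\theta\asymp\theta'$, where
\[
\theta'^2=\frac{|M_2|^2}{|M|^2}+\delta'_t(\varpi(M)).
\]
Choose a smooth function $\beta(\theta,a)$ with values in $[0,1]$ which equals $1$ for $2|a|\le\theta\le\theta_0$ and vanishes unless $|a|\le\theta\le2\theta_0$. We set
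\[
\kappa=1-\beta+\beta\,\theta/\theta',\qquad R^2=|M|^2+\kappa^2|\lambda|^2,\qquad\rho=|t|^2+R^2 .
\]
Then $\kappa\asymp1$, and $\rho$ is smooth where $ta\neq0$. For fixed $t$ and $a$, the function $\kappa$ depends only on $M$. It is invariant under scaling of $M$ and under right multiplication by unitary matrices.

Suppose that $\rho$ satisfies Definition \ref{milnor} on no neighborhood of $0$. A diagonal argument then gives a sequence of critical points of $\rho$ on fibers of $\bg$, with $ta\neq0$, along which
\[
t\to0,\qquad R\to0,\qquad |a|/R^d\to0 .
\]
All estimates below refer to this sequence, and we pass to subsequences freely.

\emph{The Lagrange equations.} Freeze $t$ and $a$ in $\kappa$. There is a complex number $\mu$ such that the differential of $R^2$ in $(M,\lambda)$ is that of $2\re(\mu g_2)$. Varying $\lambda$ shows that $\lambda$ is the shortest solution of $\langle\lambda,P\rangle=a-G$, and that
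\begin{equation}\label{lag}
\kappa^2|\lambda|=|\mu||P|,\qquad\kappa^2|\lambda|^2=\mu H .
\end{equation}
Scaling $M$ gives $|M|^2=\mu((e+1)G+eH)$. Hence $R^2=(e+1)\mu a$, and therefore
\[
H=O(|a|),\qquad G=O(|a|),\qquad|P|=O(|a|/R).
\]

We claim that $\theta\to0$. This is clear if $|M|\asymp R$. If $|M|/R\to0$, then (\ref{lag}) gives $H/a\to d$, so $G/a\to-e$. Thus $|a|^{1/d}=O(|M|)$ and $\theta=O(|a|^{1/d}/R)$, which proves the claim. In particular $|M_2|/|M|\to0$.

Now let the unitary group act on $M$ on the right, and on $\lambda$ by the dual action. This preserves $R$ and $H$, so the matrix $\mu(\tr M)^eM$ is Hermitian. There are two possibilities.
\begin{itemize}
\item[$\bullet$] $\tr M=0$. Then $H=a$.
\item[$\bullet$] $M$ is a scalar multiple of a Hermitian matrix. Then $|\tr M|/|M|\to1$, so $|M|^d=O(|a|)$ and $|M|/R\to0$. As we have seen, $H/a\to d$.
\end{itemize}
In both cases (\ref{lag}) gives $\kappa|\lambda|\asymp R$ and $|P|\asymp|a|/R$. Hence $\theta/|a|\to\infty$, and eventually $\beta=1$ near our critical points.

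\emph{The contradiction.} Let $M$ vary, taking for $\lambda$ the shortest solution. We see that $M$ is a critical point of
\[
\Phi=|M|^2+\frac{|a-G|^2}{|M|^{2e}\,\theta'^2}.
\]
Conjugation by unitary matrices preserves $|M|$, $|M_2|$ and $G$, and moves $\varpi(M)$ in every direction. Since $a-G\neq0$, the point $\varpi(M)$ is critical for $\delta'_t$. By Lemma \ref{hcob}, $\delta'_t(\varpi(M))=0$.

Consider then the path $M(s)=M_1+sM_2$, for $s$ real and close to $1$. Along it $\theta'=s|M_2|/|M(s)|$. The derivative of $G$ at $s=1$ is $d(\tr M)^e\tr M_2$. It vanishes in the first case above, and it is $o(|a|)$ in the second. Therefore
\[
0=\frac{\partial}{\partial s}\Phi(M(s))\Big|_{s=1}=2|M_2|^2-(2+o(1))\,\kappa^2|\lambda|^2 .
\]
This is impossible, since $|M_2|=o(R)$ and $\kappa|\lambda|\asymp R$.
\end{proof}

\section{Composition with a proper morphism}

\subsection{}A separated algebraic space of finite type is a finite disjoint union of locally closed subvarieties, so it has a class in $\cM$. Jet spaces, log resolutions and the change of variables formula are compatible with \'etale localization. The definition of $\cS_{h,S}$ and formula (\ref{dl}) therefore apply to smooth algebraic spaces. We shall choose small resolutions in a way that no ample class allows, in the spirit of Hironaka's examples \cite[Appendix B]{hartshorne}.

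\begin{lem}\label{cubic}Let $E_0$ and $E_\infty$ be any two elliptic curves. There exist a smooth proper morphism of varieties $\cZ\to\PP^1$, of relative dimension two, and an automorphism $\sigma$ of $\cZ$ of order $3$ lying over $w\mapsto\omega^{-1}w$, whose fixed loci in $\cZ_0$ and $\cZ_\infty$ are $E_0$ and $E_\infty$.
\end{lem}

\begin{proof}The affine cubic surfaces
\[
z_2^2+2z_2z_3^2=z_1^3+z_1(a_8+a_5z_3+a_2z_3^2)+a_{12}+a_9z_3+a_6z_3^2
\]
form the semiuniversal deformation of the singularity $E_6$. Here $\GM$ acts with weights $4,6,3$ on $z_1,z_2,z_3$ and with weight $i$ on $a_i$. The closures of these surfaces in $\PP^3$ are smooth at infinity.

Let $\mathfrak t$ be a Cartan subalgebra of type $E_6$ and $\mathfrak W$ its Weyl group. We use the following facts, due to Brieskorn, cf.\ \cite{slodowy}. The base of the deformation is $\GM$-equivariantly isomorphic to $\mathfrak t/\mathfrak W$. The pull-back $\cY\to\mathfrak t$ of the family of projective surfaces is smooth exactly above the regular vectors, and it admits a simultaneous minimal resolution. Note that $\mathfrak W\times\GM$ acts on $\cY$.

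When $a_2=a_5=a_8=0$, the element $\omega\in\GM$ preserves the surface and multiplies $z_1$ by $\omega$. Its fixed locus is the plane cubic $z_1=0$, with equation
\[
(z_2+z_3^2)^2=z_3^4+a_6z_3^2+a_9z_3+a_{12}.
\]
Every elliptic curve arises in this way from a smooth surface. Choose regular vectors $v_0$ and $v_\infty$ in $\mathfrak t$ which give $E_0$ and $E_\infty$. There is an element $\sigma\in\mathfrak W$ of order $3$ with $\sigma v_\infty=\omega v_\infty$. As $\sigma$ is real, it also has a regular eigenvector with eigenvalue $\omega^{-1}$. By Springer \cite[Theorem 4.2]{springer}, the elements of $\mathfrak W$ with this property are conjugate. After moving $v_0$ in its orbit, we may therefore assume that $\sigma v_0=\omega^{-1}v_0$.

Restrict $\cY$ to the plane spanned by $v_0$ and $v_\infty$, remove the fiber at the origin, and divide by $\GM$. We get a $\sigma$-equivariant family over $\PP^1$, where $w$ is the point $v_0+wv_\infty$, and its fixed loci are the required ones. The singular fibers lie over a finite subset of $\GM$, on which $\sigma$ acts freely. Pick one point in each orbit and use the simultaneous resolution near it. Near the other points of the orbit, use its transforms by $\sigma$ and $\sigma^2$. These glue to give $\cZ$.
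\end{proof}

\begin{theorem}\label{proper}There exist a smooth algebraic space $X$ of dimension four and a proper morphism $\bg:X\to\AA^2$, smooth outside the axis $x=0$, such that, with $S=\bg^{-1}(0)$,
\[
\cS_{g_2-cg_1,S}\neq\cS_{g_2-g_1,S}\qquad\text{for all }c\neq1 .
\]
In particular, $\bg$ does not satisfy the composition formula along $S$.
\end{theorem}

\begin{proof}Apply Lemma \ref{cubic} with $E_0=E$ and with $E_\infty$ a curve with complex multiplication.

Let $\Sigma\to\AA^2$ be obtained by blowing up the origin, and then the point of the exceptional curve $D_1$ given by the line $y=0$. Let $D_2$ be the second exceptional curve. We use the two charts
\[
\Sigma_1:\ y=x\xi_1,\ \xi_1\neq0,\qquad\qquad\Sigma_2:\ y=x^2\xi_2 .
\]
They cover $\{x\neq0\}$. They also cover $D_1\cup D_2$, except for the point $o=D_1\cap D_2$ and the point $o'$ of $D_1$ given by the line $x=0$.

Put $x=s^3$ and pull back $\cZ$ by $w=y/s^4$. Since $w=\xi_1/s=\xi_2s^2$, this defines a smooth proper family over the triple cover of $\Sigma_1\cup\Sigma_2$. The group $\mu_3$ acts on it, by $s\mapsto\omega s$ and $\sigma$. The fixed locus is $\GM\times E_\infty$ above $D_1$, and $\AA^1\times E_0$ above $D_2$.

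Take the quotient, which is an algebraic space, and blow up the image of the fixed locus. Transversally to that locus, this is the minimal resolution of a singularity $\frac13(1,1)$ or $\frac13(1,2)$. The divisor of $x$ is then a chain with multiplicities $3,1$, resp.\ $3,2,1$. In both cases, the locus where $x=0$ and $dx\neq0$ is an $\AA^1$-bundle over the fixed locus.

We have obtained a smooth algebraic space, proper over $\Sigma_1\cup\Sigma_2$ and smooth over $\{x\neq0\}$. By Nagata compactification \cite{clo} and resolution of singularities, it extends to a smooth algebraic space $X$ proper over $\Sigma$. We set $\bg=(x,x+y)$.

Let $h=g_2-cg_1=y-\gamma x$, where $\gamma=c-1$. By (\ref{dl}), $\Fix_1(\cS_{h,S})$ is congruent to the class of the set of points of $S$ where $dh\neq0$. This set splits as follows.
\begin{itemize}
\item[$\bullet$] Above $o$ it is empty, because $h$ vanishes on both $D_1$ and $D_2$.
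\item[$\bullet$] Above $o'$ it does not depend on $\gamma$, because $h/y$ is a unit there.
\item[$\bullet$] In $\Sigma_1$ we have $h=x(\xi_1-\gamma)$. We get an $\AA^1$-bundle over $(\GM\setminus\{\gamma\})\times E_\infty$.
\item[$\bullet$] In $\Sigma_2$ we have $h=x(x\xi_2-\gamma)$. We get an $\AA^1$-bundle over $\AA^1\times E_0$ if $\gamma\neq0$, and the empty set if $\gamma=0$.
\end{itemize}
Hence, for $c\neq1$,
\[
\Lambda_1(\cS_{g_2-cg_1,S})-\Lambda_1(\cS_{g_2-g_1,S})=\chi_E(E_0)-\chi_E(E_\infty)=4 .
\]
The last assertion follows from Lemma \ref{obs}.
\end{proof}

\end{document}
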